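\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=0.9in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Np}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ho}{\mathcal{H}^1}
\newcommand{\sa}{\mathsf{a}}
\renewcommand{\b}{\mathsf{b}}
\newcommand{\LL}{\mathrm{LL}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Smooth steady vortex rings near Norbury rings of arbitrary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

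\begin{document}

\begin{abstract}
Norbury's vortex rings are axisymmetric traveling waves of the three-dimensional Euler equations whose relative vorticity is a multiple of a characteristic function. Radu and Stevenson proved that the rings of sufficiently small flux are limits of smooth traveling waves. We remove the restriction on the flux: every centered finite-energy ring is a limit, in energy and in $C^\alpha$ for all $\alpha<1$, of smooth swirl-free traveling waves with the same speed and flux. We assume neither uniqueness, nor nondegeneracy, nor connectedness of the core, nor regularity of its boundary. When the core is connected, the approximations are uniformly Lipschitz. When swirl is admitted, their helicity and total meridional vorticity can be prescribed.

The possible cokernel of the linearized problem is removed by a small structure placed at the center of the core. It consists of counter-rotating confocal layers and concentrated vortices, and any finite number of its multipole moments can be adjusted.
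\end{abstract}

\maketitle

\section{Introduction}

\subsection{Axisymmetric traveling waves and idealized rings}

After scaling, a traveling wave of the incompressible Euler equations is a solution of
\begin{equation}\label{euler}
(u-2e_3)\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0\qquad\text{in }\R^3 .
\end{equation}
Points of the meridional plane $\Pi=(0,\infty)\times\R$ are written $x=(r,z)$, with $dx=dr\,dz$. Given a Stokes stream function $\psi$, a flux $k\ge0$ and a circulation function $S$, set
\begin{equation}\label{velocity}
\Psi=\psi-r^2-k,\qquad u=-\frac{\pd_z\psi}{r}e_r+\frac{\pd_r\psi}{r}e_z+\frac{S(\Psi)}{r}e_\theta,\qquad L=r\pd_r\Big(\frac1r\pd_r\Big)+\pd_z^2 .
\end{equation}
If $\psi$ solves Hicks' equation
\begin{equation}\label{hicks}
-L\psi=r^2f+(SS')(\Psi),
\end{equation}
then $U=u-2e_3$ satisfies $(\nabla\times U)\times U=f\nabla\Psi$; see \cite[Section 5.1]{RS}. Suppose that $f$ and $S(\Psi)$ are smooth and compactly supported in $\Pi$, and that each is \emph{locally} a smooth function of $\Psi$. Then $f\nabla\Psi=\nabla H$ for a smooth $H$, and \eqref{euler} holds with $p=-H-|U|^2/2$.

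\begin{defn}[Idealized rings]\label{def:ring}
An idealized ring of flux $k\geq0$ is a nonzero finite-energy weak solution of
\[
-L\psi=15r^2\one_A,\qquad A=\{\Psi>0\},
\]
such that $\psi/r^2$, regarded as a function on $\R^4\times\R$, tends to zero at infinity, and which is centered: $\psi$ is even in $z$ and $\pd_z\psi<0$ for $z>0$. The set $A$ is its core.
\end{defn}

This is the class studied in \cite{AF88,QZ}. The function $\psi/r^2$ is the Newtonian potential in $\R^5$ of $15\one_A$. For $k>0$ the core is relatively compact in $\Pi$.

\subsection{Literature review}

Hill \cite{Hill} found an explicit solution with $k=0$, and Amick and Fraenkel \cite{AF86} showed that it is the only one. Norbury \cite{Nor} constructed nearby rings with small $k>0$, and Amick and Turner \cite{AT} continued them to an unbounded connected set. Qin and Zhan \cite{QZ} recently proved that this set reaches every flux, and that the ring is unique for small and for large $k$. At intermediate flux, uniqueness and the simple connectedness of the core remain open.

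The question of whether these discontinuous solutions are limits of smooth ones was taken up by Radu and Stevenson. In \cite{VPD} they desingularized planar rotating patches under a nondegeneracy hypothesis. In \cite{RS} they desingularized the idealized rings with $0\le k\le k^\star$, for a small $k^\star$, both without swirl and with prescribed helicity and total meridional vorticity. That proof rests on the explicit spectrum of the linearization at Hill's vortex. For general $k$ no such information is available. The linearized operator may have a kernel, and the free boundary may have singular points at which the linearization is unbounded.

\subsection{Main results}

Fix $\Theta\in C^\infty(\R)$ with $\Theta=0$ on $(-\infty,0]$, $\Theta=1$ on $[1,\infty)$ and $\Theta'>0$ on $(0,1)$. Put $\Theta_\ep(t)=\Theta(t/\ep)$. We write $\LL$ for the space of bounded log-Lipschitz functions.

\begin{mainthm}[Swirl-free desingularization, proved in Section \ref{ss:proofs}]\label{thm1}
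Let $\psi$ be any idealized ring, of any flux $k>0$, with velocity $u$ and core $A$. There exist $x_0\in A$, sequences $\rho_n,\ep_n\to0$, and axisymmetric swirl-free fields $u_n\in(L^2\cap C^\infty)(\R^3;\R^3)$ with $z$-even stream functions $\psi_n$, such that the following hold.
\begin{enumerate}
\item Each $u_n$ solves \eqref{euler} with a smooth pressure.
\item The vorticities are uniformly bounded and are supported in a fixed compact set away from the axis. The sequence $u_n$ is bounded in $L^2\cap\LL$, and $u_n\to u$ in $(L^2\cap C^\alpha_{\mathrm b})(\R^3)$ for every $0<\alpha<1$.
\item Outside the disk $B(x_0,\rho_n)$ we have $-L\psi_n=15r^2\Theta_{\ep_n}(\psi_n-r^2-k)$.
\item If $A$ is connected, then $\operatorname{supp}(\nabla\times u_n)$ is a solid torus with smooth boundary, and $\sup_n\|\nabla u_n\|_{L^\infty}<\infty$.
\end{enumerate}
\end{mainthm}

The case $k=0$ is Hill's vortex, which is covered by \cite{RS}. Thus no idealized ring is isolated from the smooth swirl-free traveling waves. The Lipschitz bound in the fourth item improves the log-Lipschitz bound of \cite{RS} even for small positive flux. It cannot be upgraded to convergence in $W^{1,\infty}$, because $\nabla u$ is discontinuous.

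\begin{mainthm}[Desingularization with swirl, proved in Section \ref{ss:proofs}]\label{thm2}
Let $\psi$ be as in Theorem \ref{thm1}. There is $\eta_\star>0$ with the following property. For all sequences $h_n\to0$ with $|h_n|\le\eta_\star$, and $m_n\in[1,\infty)$, there are smooth axisymmetric solutions $u_n$ of \eqref{euler}, bounded in $L^2\cap\LL$ and converging to $u$ in $L^2\cap C^\alpha_{\mathrm b}$ for every $0<\alpha<1$, with
\[
\int_{\R^3}u_n\cdot\nabla\times u_n=h_n,\qquad \int_{\R^3}|(I-e_\theta\otimes e_\theta)\nabla\times u_n|=m_n .
\]
The swirl of $u_n$ is nonzero and is supported in a fixed compact subset of the open core. The vorticity of $u_n$ has compact support, which is a solid torus with smooth boundary if $A$ is connected.
\end{mainthm}

One feature of \cite{RS} is given up in these theorems. Inside $B(x_0,\rho_n)$ our flows reverse direction. Consequently $f$ is only locally a function of $\Psi$, and the inequality $e_r\cdot u_n>0$ for $z>0$ fails there. Both properties can be kept for at least one ring of each flux.

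\begin{mainthm}[A single vorticity law at every flux, proved in Section \ref{ss:proofs}]\label{thm3}
For each $k>0$ there is an idealized ring of flux $k$ for which Theorem \ref{thm1} holds with the equation of the third item valid in all of $\Pi$, and with $e_r\cdot u_n>0$ for $r,z>0$.
\end{mainthm}

Theorem \ref{thm3} is a short degree argument built on \cite{QZ} and \cite{RS}. It applies to the unique ring of each large flux. We do not know whether every ring of intermediate flux can be approximated in this narrower class. Theorems \ref{thm1} and \ref{thm2} do not use the results of those two papers.

\subsection{Key elements of the proof}

As in \cite{VPD,RS}, we smooth the Heaviside function and linearize at the free boundary. The resulting operator is Fredholm, even if the boundary has singular points. By unique continuation, its cokernel is spanned by finitely many multipoles placed at a point $x_0$ of the core (Section \ref{s:outer}). The problem is to realize these multipoles by an exact steady flow.

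We take for $x_0$ a minimum point of the pressure, which turns out to be a nondegenerate center (Section \ref{s:ring}). At small scales the flow there is planar and linear. We replace it by an explicit flow that reverses direction across a family of confocal elliptic annuli, and that agrees exactly with the linear flow outside them (Section \ref{s:planar}). Each annulus contains a new stagnation point, where we place a weak concentrated vortex. The circulations of these vortices control all multipoles except the dipole.

The dipole is tied to the radial force balance. It appears one order later, through the kinetic energy of the inserted structure. Flow reversal lowers this energy, while shrinking the concentrated vortices raises it, so the dipole can also be given either sign. One application of Schauder's theorem then solves all the equations together (Section \ref{s:construction}).

Several of these ideas have precedents. Passing through a nontrivial but externally invisible state in order to gain control is the principle of Coron's return method \cite{Coron}. Confocal nested patches appear in \cite{PF}, and nested patches with compactly supported velocity in \cite{GPS}. The rescaled treatment of concentrated patches is in the spirit of \cite{HM}, and a shrinking configuration is inserted into a Rankine vortex in \cite{XZ}. Lemma \ref{lem:center} is a $P$-function argument \cite{Sperb}. Lemma \ref{lem:cross} is a version, for monotone solutions, of the description of cross singularities in \cite{ASW}. The use of a rapidly oscillating circulation function in Theorem \ref{thm2} comes from \cite{RS}.

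\section{Potentials and stable zeros}

This section collects the estimates and the existence principle used throughout. ``Even'' always refers to the second variable.

The decaying solution of $-L\psi=r^2f$ is $\G f=\int_\Pi G(\cdot,x')f(x')r'\,dx'$, where
\begin{equation}\label{green}
G(x,x')=\frac{\sqrt{rr'}}{2\pi}F\Big(\frac{|x-x'|^2}{rr'}\Big),\quad
F(s)=\log\frac{8}{\sqrt s}-2+O(s|\log s|),\quad F'(s)=-\frac1{2s}+O(|\log s|)
\end{equation}
as $s\to0$; see \cite{FS}. We also write $\Np\nu=-\frac1{2\pi}\log|\cdot|*\nu$. The \emph{potential} of a signed measure $\nu$, supported in a fixed compact set, means either $\G\nu$ or $\Np\nu$. For $0<\beta<1$ put $[\nu]_\beta=\sup_{x,t}t^{-\beta}|\nu|(B(x,t))$. Both kernels have gradient $O(|x-x'|^{-1})$. By a dyadic decomposition, the gradient of the potential therefore has integral at most $C[\nu]_\beta t^{1+\beta}$ over disks of radius $t$. Morrey's lemma gives, on compact sets,
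\begin{equation}\label{morrey}
\|\G\nu\|_{C^\beta}+\|\Np\nu\|_{C^\beta}\le C[\nu]_\beta .
\end{equation}

\begin{lem}[Thin layers]\label{lem:layer}
Let $\Phi$ be $C^1$ near a compact set $\mathcal C$, with no zero on $\pd\mathcal C$. Let $\zeta\in C(\mathcal C)$, and assume $\nabla\Phi\ne0$ on $\{\Phi=0\}\cap\operatorname{supp}\zeta$. As $\eta\to0$, the measures
\[
\eta^{-1}\zeta\big(\Theta_{\eta^2}(\Phi+\eta\varphi)-\one_{\{\Phi>0\}}\big)\,dx\quad\text{on }\mathcal C
\]
are bounded in $[\cdot]_{3/4}$ and converge weakly to $\zeta\varphi|\nabla\Phi|^{-1}\Ho|_{\{\Phi=0\}}$. Their potentials converge in $C^{1/2}$ on compact sets. All of this is uniform for $\varphi$ in bounded subsets of $C^{1/2}(\mathcal C)$.
\end{lem}

\begin{proof}
The density is $O(1/\eta)$ and is supported in $\{|\Phi|\le C\eta\}\cap\operatorname{supp}\zeta$. This set meets a disk of radius $t$ in area at most $Ct\eta$, which gives the bound. By the Arzel\`a--Ascoli theorem it suffices to treat $\eta_n\to0$ and $\varphi_n\to\varphi$ uniformly. Use $\Phi=\eta_n\tau$ as a local coordinate. The expression in parentheses tends to $\one_{\{\tau>-\varphi\}}-\one_{\{\tau>0\}}$, whose integral in $\tau$ is $\varphi$. Weak convergence follows by dominated convergence. The potentials are bounded in $C^{3/4}$ by \eqref{morrey}, so they converge in $C^{1/2}$.
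\end{proof}

\begin{lem}[Stable zeros]\label{lem:schauder}
For $i$ in a finite set, let $\mathcal A_i:\mathcal X_i\to\mathcal X_i'$ be bounded operators between Banach spaces, with bounded right inverses $R_i$. Let $\mathcal F_i$ be continuous maps from the product of the balls $\{\|\mathsf x_i\|\le s_i\}$ to $\mathcal X_i'$. If each $\mathcal F_i(\mathsf x)-\mathcal A_i\mathsf x_i$ has precompact range and norm at most $s_i/\|R_i\|$, then the $\mathcal F_i$ have a common zero.
\end{lem}

\begin{proof}
Apply Schauder's theorem to $\mathsf x'\mapsto\big(\mathsf x_i'-\mathcal F_i((R_j\mathsf x_j')_j)\big)_i$ on the product of the balls $\{\|\mathsf x_i'\|\le s_i/\|R_i\|\}$.
\end{proof}

\section{Geometry of an idealized ring}\label{s:ring}

Until the proof of Theorem \ref{thm3}, we fix an idealized ring of flux $k>0$. Its relative stream function $\Psi$ lies in $W^{2,p}_{\mathrm{loc}}$ for every finite $p$ and is analytic in $A$. We locate a nondegenerate center and describe the singular points of the free boundary.

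\subsection{A nondegenerate center}

\begin{lem}[The pressure minimum]\label{lem:center}
There is a critical point $x_0=(r_0,0)\in A$ of $\Psi$ with $D^2\Psi(x_0)=-2r_0^2\operatorname{diag}(a,b)$, where $a,b>0$.
\end{lem}

\begin{proof}
On $\R^3$ let $P=\frac12|U|^2+15\Psi_+$. Then $\nabla P=U\cdot\nabla U$ and $\Delta P=\operatorname{tr}(\nabla U)^2$. At infinity $P\to2$. At distant points of the plane $z=0$ we have $u\cdot e_z<0$, and hence $P>2$. So $P$ attains a maximum greater than $2$, on a compact set.

Let $M$ be the meridional $2\times2$ block of $\nabla U$. The remaining entry of $\nabla U$ is $-\operatorname{tr}M$, and $\nabla P=MU$. Where $U\neq0$ we therefore have
\[
\Delta P=2(\operatorname{tr}M)^2-2\det M\ge-2|M|\,|\nabla P|/|U| .
\]
The strong maximum principle holds for drifts in $L^p_{\mathrm{loc}}$ with $p>3$ \cite{Tru}. If $U$ had no zero in the maximum set of $P$, that set would be both open and compact. Hence the maximum is attained at a stagnation point $x_0$. There $15\Psi_+=P>2$, so $x_0\in A$, and $x_0$ maximizes $\Psi$ because $15\Psi_+\le P$. It lies on $z=0$, where $\Psi_{rz}=0$, and Hopf's lemma applied to $\Psi_z$ gives $\Psi_{zz}(x_0)<0$.

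Suppose $\Psi_{rr}(x_0)=0$. Then $g=\Psi-\Psi(x_0)+\frac{15}2r^2z^2$ solves $Lg=0$ in $A$ and is $O(|x-x_0|^3)$. It is not identically zero near $x_0$, since otherwise $\Psi(\cdot,0)$ would be constant up to $\pd A$. Its leading term is thus $g_n=c\Re(r-r_0+iz)^n$ with $c\ne0$ and $n\ge3$. Direct substitution gives
\[
0\ge P-P(x_0)=15(g-zg_z)+\frac{g_z^2+\Psi_r^2}{2r^2}\ge15(g-zg_z).
\]
The homogeneous polynomial $g_n-z\pd_zg_n$ is nonzero and, since $n\geq 3$, has mean zero on circles about $x_0$. It therefore takes positive values, which is a contradiction.
\end{proof}

\subsection{Singular points}

Let $\Sigma=\{\Psi=0\}$ and $\Zs=\{x\in\Sigma:\nabla\Psi(x)=0\}$. Note that $\Zs\subset\{z=0\}$.

\begin{lem}[Crosses]\label{lem:cross}
For each $p\in\Zs$ there is $\tau(s)\to+\infty$ such that, as $s\to0$,
\[
\frac{\Psi(p+sy)}{s^2\tau(s)}\to y_1^2-y_2^2\quad\text{in }C^1_{\mathrm{loc}}(\R^2).
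\]
In particular $\Zs$ is finite, and it is empty if $A$ is connected.
\end{lem}

\begin{proof}
Put $\Psi_s(y)=s^{-2}\Psi(p+sy)$. Since $\Delta\Psi$ is bounded near $p$, the Hessian of $\Psi$ is in BMO there. Its mean over $B(p,s)$ is diagonal and has bounded trace. Hence there is $\tau(s)$ such that $\Psi_s-\tau(s)(y_1^2-y_2^2)$ is bounded in $C^{1,1/2}_{\mathrm{loc}}$. We must show that $\tau(s)\to+\infty$.

Regard $g=-\pd_z\Psi/(r^2z)$ as a function on $\R^4\times(\R^3\setminus\{0\})$, with $r$ and $z$ the two radial variables. It is positive, and $-\Delta g=-15z^{-1}\pd_z\one_A\ge0$. The omitted set is polar, so $g$ extends to a positive superharmonic function on $\R^7$. We have $\pd_2\Psi_s=-r^2y_2\,g(p+sy)$. If $g(p)=\infty$, then $g\to\infty$ at $p$ by lower semicontinuity, and evaluation at $y=(0,1)$ gives $\tau(s)\to+\infty$.

Suppose $g(p)<\infty$. By lower semicontinuity and the mean value inequality, $g(p+s\,\cdot)\to g(p)$ in $L^1_{\mathrm{loc}}(\{y_2\neq0\})$. So $\tau$ is bounded, and a subsequence of $\Psi_s$ converges in $C^1_{\mathrm{loc}}$ to a function $\Psi_0=\mathsf f(y_1)-cy_2^2$ with $c>0$. Its zero set is null, so $-\Delta\Psi_0=15r_p^2\one_{\{\Psi_0>0\}}$. The left side is independent of $y_2$, and the right side vanishes for large $|y_2|$. Both sides therefore vanish. Then $\Psi_0=c(y_1^2-y_2^2)$ is nowhere positive, which is absurd.

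Each point of the compact set $\Zs$ is thus an isolated critical point. Finally, the vertical line through such a point misses $A$ and has points of $A$ on both sides.
\end{proof}

\section{The linearization at the free boundary}\label{s:outer}

We now linearize the smoothed vorticity law, and show that multipoles at $x_0$ span the cokernel.

Choose a compact interval $I$, slightly below $\Psi(x_0)$, such that the level curves of $\Psi$ around $x_0$ with values in $I$ foliate an annulus $\mathcal R\subset A$ without critical points. This annulus is used only for Theorem \ref{thm2}. Choose $R_0>0$ with $\overline{B(x_0,R_0)}\subset A\setminus\mathcal R$, and put
\[
\K=\{\Psi\ge-k/2\}\setminus B(x_0,R_0).
\]
This is a compact subset of $\Pi$. Let $X$ be the space of even functions in $C^{1/2}(\K)$, and let $X_0$ be the subspace of those that vanish on $\Zs$. For $\phi\in X_0$ define
\[
f_\eta[\phi]=15\big(\Theta_{\eta^2}(\Psi+\phi)-\one_A\big)\one_\K,\qquad
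T\phi=15\int_\Sigma G(\cdot,x')\frac{\phi(x')r'}{|\nabla\Psi(x')|}\,d\Ho(x').
\]

\subsection{Differentiability}

\begin{prop}[Linearization]\label{prop:lin}
The operator $T:X_0\to X$ is compact. Uniformly for $\|\phi\|_X\le\eta$, as $\eta\to0$,
\[
\|f_\eta[\phi]\|_{L^1}=O(\eta),\qquad\|\G f_\eta[\phi]-T\phi\|_X=o(\eta).
\]
Moreover, if $\zeta_s$ are even cutoffs that vanish near $\Zs$ and equal $1$ at distance at least $s$ from $\Zs$, then $T(\zeta_s\,\cdot)\to T$ in operator norm as $s\to0$.
\end{prop}

\begin{proof}
Away from $\Zs$ the assertions follow from Lemma \ref{lem:layer} and \eqref{morrey} with $\beta=3/4$. It remains to show that small neighborhoods of $\Zs$ contribute little.

Let $p\in\Zs$, and consider the annulus $\{s/2\le|x-p|\le s\}$ for small dyadic $s$. By Lemma \ref{lem:cross} it is covered by a bounded number of squares, on each of which one partial derivative of $\Psi$ has modulus at least $cs\tau(s)$. In the annulus $|\phi|\le\eta s^{1/2}$. If $s\ge\eta^2$, then $f_\eta[\phi]$ is supported there in $\{|\Psi|\le2\eta s^{1/2}\}$. Hence each of the measures $|f_\eta[\phi]|\,dx$ and $|\phi||\nabla\Psi|^{-1}\Ho|_\Sigma$, restricted to the annulus, gives a disk of radius $t$ mass at most
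\[
C\eta\min(s,t)\,s^{-1/2}/\tau(s).
\]
For the second measure this holds for all small $s$. The sum over dyadic $s\le s_0$ is at most $C\eta t^{1/2}\sup_{s\le s_0}\tau(s)^{-1}$. The remaining disk $B(p,\eta^2)$ contributes $O(\eta^3)$ to $[f_\eta[\phi]]_{1/2}$. Now apply \eqref{morrey}, and let first $\eta\to0$ and then $s_0\to0$.
\end{proof}

\subsection{Control by multipoles}

For $l\ge0$ define the multipoles $e_l=\frac1{l!}\pd_{r'}^lG(\cdot,x')|_{x'=x_0}\in X$.

\begin{prop}[Surjectivity]\label{prop:onto}
There is $N\ge2$ such that the Fredholm operator
\[
\mathcal A:X_0\times\R^{N+1}\to X,\qquad\mathcal A(\phi,c)=\phi-T\phi-\sum_{l=0}^Nc_le_l,
\]
is surjective.
\end{prop}

\begin{proof}
The range of $I-T:X_0\to X$ is closed and has finite codimension. It therefore suffices to show that a functional $\Lambda\in X^*$ which annihilates this range and every $e_l$ is zero. Extend $\Lambda$ by zero on odd functions. It kills every function that vanishes on $\Sigma$. So $\chi(x')=\Lambda(G(\cdot,x'))$ is well defined off $\Sigma$, after cutting off the pole. This function is even and solves $L\chi=0$ off $\Sigma$. All of its $r$-derivatives vanish at $x_0$. By analyticity and evenness, $\chi=0$ on the component $A_0$ of $A$ that contains $x_0$.

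Let $\phi$ be supported in a fixed compact set disjoint from $\Zs$. The Cauchy--Schwarz inequality and \eqref{morrey} give $|\Lambda\phi|=|\Lambda T\phi|\le C\|\phi\|_{L^2(\Sigma)}$. Away from $\Zs$ we thus have $\Lambda=g\,\Ho|_\Sigma$ with $g\in L^2_{\mathrm{loc}}$. Near a point of $\Sigma\setminus\Zs$, the function $\chi$ is then a single layer potential with density $g$ plus a solution of $L\chi=0$. In particular it is continuous there. Fubini's theorem, applied to $\Lambda\phi=\Lambda T\phi$, gives
\[
g=15r\chi/|\nabla\Psi|\quad\text{on }\Sigma\setminus\Zs .
\]
Hence $g=0$ on $\pd A_0\setminus\Zs$, and $L\chi=0$ across this curve. The set $\{\Psi<0\}$ is connected, because $\Psi$ decreases in $|z|$. So $\chi$ vanishes on it. By continuity, $g=0$ on all of $\Sigma\setminus\Zs$.

For $\phi\in X_0$ we now have $\Lambda\phi=\Lambda T\phi=\lim\Lambda T(\zeta_s\phi)=\lim\Lambda(\zeta_s\phi)=0$. Thus $\Lambda$ is a combination of evaluations at the points $p\in\Zs$, and $\chi$ is the same combination of the functions $G(p,\cdot)$. Since $\chi=0$ in $\{\Psi<0\}$, which accumulates at each $p$, all the coefficients vanish.
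\end{proof}

We fix this $N$ and put $\mathcal L=\{0,2,3,\dots,N\}$, a set of $N$ elements.

\section{A planar flow with invisible reversals}\label{s:planar}

The blow-up of $\Psi$ at $x_0$ is $\Phi_0(y)=-ay_1^2-by_2^2$. In this section we modify $\Phi_0$ on a compact set and study the linearization at the modified flow. We identify $y$ with $y_1+iy_2$.

\subsection{Confocal layers}

Put $\Omega=2\sqrt{ab}$, and define $q\in(-1,1)$ by $(1+q)/(1-q)=\sqrt{b/a}$. We use the conformal coordinates
\[
y=\zeta+q/\zeta=\sa(t)\cos\theta+i\b(t)\sin\theta,\qquad\zeta=e^{t+i\theta},\quad e^{2t}>|q|,
\]
where $\sa=e^t+qe^{-t}$ and $\b=e^t-qe^{-t}$. Let $E(t)$ be the open ellipse with semiaxes $\sa(t),\b(t)$, and let $\mathsf e=\sa/\b+\b/\sa$. The linear gradient field $Y_t=-\Omega(\b y_1/\sa,\ \sa y_2/\b)$ has divergence $-\Omega\mathsf e(t)$ and equals $-\Omega\,\pd_ty$ on $\pd E(t)$. Also $Y_0=\nabla\Phi_0$.

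Given $0=t_0>t_1>\dots>t_J>\frac12\log|q|$, write $E_j=E(t_j)$, $d_j=t_{j-1}-t_j$ and $\Omega_j=(-1)^j\Omega$. Define a vector field $V$ by $V=Y_0$ outside $E_0$, by $V=(-1)^JY_{t_J}$ in $E_J$, and by
\begin{equation}\label{annulus}
V_1-iV_2=\frac{\Omega_{j-1}}{\sinh d_j}\Big(\frac{e^{t_j+t_{j-1}}}{\zeta}+qe^{-t_j-t_{j-1}}\zeta-\bar y\cosh d_j\Big)\quad\text{in }E_{j-1}\setminus E_j .
\end{equation}
On the outer boundary of this annulus the parenthesis equals $-(\bar\zeta-q/\bar\zeta)\sinh d_j$, and on the inner boundary it equals $(\bar\zeta-q/\bar\zeta)\sinh d_j$. Since $\pd_ty=\zeta-q/\zeta$, the field $V$ is continuous, with
\begin{equation}\label{trace}
V=-\Omega_j\,\pd_ty\quad\text{on }\pd E_j .
\end{equation}
The $\bar y$-derivative of \eqref{annulus} is a real constant. Hence $V=\nabla\Phi^*$ for some $\Phi^*\in C^{1,1}_{\mathrm{loc}}$ that equals $\Phi_0$ outside $E_0$. Going inward, $-\Delta\Phi^*$ takes the nonzero constant values
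\[
\omega_0=\Omega\mathsf e(0)=15,\qquad\omega_j=2\Omega_{j-1}\coth d_j\quad(1\le j\le J),\qquad\omega_{J+1}=\Omega_J\mathsf e(t_J).
\]
By \eqref{trace}, $\Phi^*$ has a constant value $\Phi^*_j$ on $\pd E_j$, so it is a steady planar flow. We have
\[
\Phi^*=\Phi_0+\Np w^*,\qquad w^*=\sum_{j=0}^J(\omega_{j+1}-\omega_j)\one_{E_j}.
\]
Since $\Np w^*$ has compact support, $w^*$ is orthogonal to all harmonic polynomials.

On $\theta=0$, the right side of \eqref{annulus} is a combination of $e^{\pm t}$ that changes sign in $(t_j,t_{j-1})$. It has a unique zero $s_j$ there, which is simple and depends analytically on the parameters. Thus $\bar\xi_j=\sa(s_j)$, viewed as a point of the real axis, satisfies
\begin{equation}\label{stag}
\pd_1\Phi^*(\bar\xi_j)=0,\qquad\pd_1^2\Phi^*(\bar\xi_j)\ne0\qquad(1\le j\le J).
\end{equation}

The following functional will govern the radial force balance:
\[
\Q(w)=\frac1{4\pi}\iint\Big(\log\frac1{|y-y'|}+\frac{(y_1-y_1')^2}{|y-y'|^2}\Big)w(y)w(y')\,dy\,dy'-2b\int y_2^2\,w\,dy .
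\]

\begin{lem}[Reversal lowers the energy]\label{lem:Q}
If $|t_J|$ is small enough, then $\Q(w^*)<0$.
\end{lem}

\begin{proof}
Up to an additive constant, the kernel in $\Q$ is $-\pd_2^2$ of the fundamental solution $\frac1{8\pi}|y|^2\log|y|$ of $\Delta^2$. Write $w^*=-\Delta\phi^*$ with $\phi^*=\Phi^*-\Phi_0$. Integration by parts gives
\[
\Q(w^*)=\int(\pd_2\phi^*)^2+4b\int\phi^*=\int_{E_0}\big(V_2^2-(\pd_2\Phi_0)^2\big).
\]
The integral of $(Y_t\cdot e_2)^2$ over $E(t)$ is $\frac\pi4\Omega^2\sa^3\b$, whose derivative in $t$ is $\frac\pi4\Omega^2(\sa^4+3\sa^2\b^2)$. In each annulus $V_2=g(t)\sin\theta$, where $g''=g$ and $g(t_j)=-\Omega_j\sa(t_j)$. As $t_J\to0$, the mean of $g^2$ over each interval therefore tends to $\Omega^2\sa(0)^2/3$. The area element is $(\sa^2\sin^2\theta+\b^2\cos^2\theta)\,dt\,d\theta$. With $\sa,\b$ evaluated at $0$, we obtain
\[
\frac{\Q(w^*)}{|t_J|}\to\frac\pi{12}\Omega^2\sa^2(3\sa^2+\b^2)-\frac\pi4\Omega^2(\sa^4+3\sa^2\b^2)=-\frac{2\pi}3\Omega^2\sa^2\b^2 .\qedhere
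\]
\end{proof}

\subsection{The linearized planar problem}

Choose thin disjoint closed collars $\mathcal C_j$ of the curves $\pd E_j$, even in $y_2$, on which $\nabla\Phi^*\ne0$ and on which $(-1)^j(\Phi^*-\Phi_j^*)$ is positive exactly in $E_j$ and vanishes exactly on $\pd E_j$. Let $\mathcal C$ be their union, and let $Z$ be the space of even functions in $C^{1/2}(\mathcal C)$. By \eqref{trace}, $|\nabla\Phi^*|^{-1}d\Ho=\Omega^{-1}d\theta$ on $\pd E_j$. The linearized vorticity is therefore described by the measure
\[
\sigma=\sum_{j=0}^J\beta_j\,d\theta|_{\pd E_j},\qquad\beta_j=\frac{\omega_{j+1}-\omega_j}{\Omega_j}.
\]
Explicitly, $\beta_j=2\coth d_j+2\coth d_{j+1}$ for $0<j<J$, while $\beta_0=2\coth d_1-\mathsf e(0)$ and $\beta_J=2\coth d_J+\mathsf e(t_J)$.

\begin{prop}[Control of the moments]\label{prop:planar}
Let $J=4N+1$. The $t_j$ can be chosen so that $\Q(w^*)<0$ and the following hold.
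\begin{enumerate}
\item The map $Z\times\R^J\to Z\times\R^{\mathcal L}$ given by
\[
(\varphi,\gamma)\mapsto\Big(\varphi-\Np\nu,\ \Big(\int\Re y^l\,d\nu\Big)_{l\in\mathcal L}\Big),\qquad\nu=\varphi\sigma+\sum_{j=1}^J\gamma_j\delta_{\bar\xi_j},
\]
is surjective.
\item Its kernel contains an element $(\bar\varphi,\bar\gamma)$ with every $\bar\gamma_j\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
We take $d_1=d'$ and $d_2=\dots=d_J=d$.

\emph{Step 1: separation of variables.} The even harmonic polynomials have the basis $\mathsf C_0=1$ and $\mathsf C_l=(e^{lt}+q^le^{-lt})\cos l\theta$ for $l\geq1$. Each $\mathsf C_l$ is $\Re y^l$ plus terms of lower degree. Continue $\mathsf C_l$ from $E_J$ to a solution $\mathsf X_l=\chi_l(t)\cos l\theta$ of $-\Delta\mathsf X=\mathsf X\sigma$. This means that $\chi_l$ is continuous, that $\chi_l''=l^2\chi_l$ away from the $t_j$, and that $\chi_l'$ jumps by $-\beta_j\chi_l$ at $t_j$. For $t>0$ write $\chi_l=D_le^{lt}+D_l'e^{-lt}$ if $l\geq1$, and $\chi_0=D_0+D_0't$. Liouville's theorem gives
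\begin{equation}\label{liouville}
\mathsf X_l-\Np(\mathsf X_l\sigma)=D_l\mathsf C_l .
\end{equation}

Assign a jump $-2\coth d_j$ to each end of the $j$th annulus. The transfer matrix of $(\chi_l,\chi_l')$ across an annulus of width $d$ is then
\[
M_l=\begin{pmatrix}\mathsf c-2\mathsf s\coth d&\mathsf s\\ l^2\mathsf s+4(\mathsf s\coth d-\mathsf c)\coth d&\mathsf c-2\mathsf s\coth d\end{pmatrix},\qquad\mathsf c=\cosh ld,\quad\mathsf s=\frac{\sinh ld}{l},
\]
with $\mathsf s=d$ when $l=0$. It has determinant $1$ and tends to $-I$ as $d\to0$. The two remaining jumps, $-\mathsf e(t_J)$ and $+\mathsf e(0)$, cancel in the limit. Hence $D_l\to(-1)^J$ as $(d',d)\to0$. Each $D_l$ is analytic in $(d',d)$, so for almost every $(d',d)$ all the $D_l$ are nonzero. Assume this.

\emph{Step 2: reduction to a matrix.} Suppose $\varphi=\Np(\varphi\sigma)$. The $l$th Fourier mode of this potential is a multiple of $\chi_l$. At infinity the potential is a multiple of $t$ plus $o(1)$. Since $D_l\ne0$, all modes vanish. By the Fredholm alternative, $\varphi\mapsto\varphi-\Np(\varphi\sigma)$ is invertible on $Z$.

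So each $\gamma$ determines a unique $\varphi$ with $\varphi=\Np\nu$. For this $\varphi$, \eqref{liouville} and the symmetry of $\Np$ give
\[
D_l\int\mathsf C_l\,d\nu=\int\mathsf X_l\,d\nu-\int\varphi\,\mathsf X_l\,d\sigma=\sum_j\gamma_j\chi_l(s_j).
\]
The function $\pd_1\Phi^*$ solves $-\Delta\mathsf X=\mathsf X\sigma$, has the form $\chi(t)\cos\theta$, and is a nonzero multiple of $y_1$ in $E_J$. It is thus a multiple of $\mathsf X_1$, and \eqref{stag} gives $\int y_1\,d\nu=0$. The moments in the first item are therefore an invertible linear function of the numbers $\sum_j\gamma_j\chi_l(s_j)$, $l\in\mathcal L$.

Split $\{2,\dots,J\}$ into two blocks of $2N$ consecutive indices. Both items follow if the matrix $(\chi_l(s_j))_{l\in\mathcal L,\,j}$ has rank $N$ on each block. Indeed, it then keeps rank $N$ when any one column is deleted, so no coordinate $\gamma_j$ vanishes identically on its kernel.

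\emph{Step 3: the rank when $q=0$.} Here $e^{2(s_j-t_j)}=e^d/\cosh d$ for all $j\geq2$. Consequently $\chi_l(s_{J-n})=\mathsf p_l\cdot M_l^n\mathsf v_l$ for $0\le n<4N$, with vectors $\mathsf p_l,\mathsf v_l$ independent of $n$. This formula defines a sequence $x^l$ indexed by $n\in\mathbb Z$, with
\[
x^l_{n+1}+x^l_{n-1}=(\operatorname{tr}M_l)\,x^l_n .
\]
As $d\to\infty$ we have $\operatorname{tr}M_0\sim-4d$, $\operatorname{tr}M_2=-2$, and $\operatorname{tr}M_l\sim(1-2/l)e^{ld}$ for $l\ge3$. In the same limit $\beta_J\to4$ and $s_J-t_J\to\frac12\log2$, so
\[
x^0_0\to1-2\log2\neq0,\qquad e^{-lt_J}x^l_0\to2^{l/2}\Big(1-\frac2l(1-2^{-l})\Big)>0\quad(l\ge2).
\]
For large $d$, the sequences $x^l$ with $l\in\mathcal L$ are thus nonzero eigenvectors of one operator, with distinct eigenvalues. They are linearly independent. Any combination of them satisfies a reversible recurrence of order $2N$, so it cannot vanish at $2N$ consecutive indices unless it is trivial. Both blocks have rank $N$.

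\emph{Step 4: general $q$.} By translation in $t$, the numbers $e^{-lt_1}\chi_l(s_j)$ with $j\ge2$ depend only on $\tilde q=qe^{2d'}$ and $d$. They are analytic on the connected set $\{d>0,\ |\tilde q|<e^{-8Nd}\}$. The product $\mathsf D(\tilde q,d)$ of the Gram determinants of the two blocks is analytic there, and $\mathsf D(0,\cdot)\not\equiv0$ by Step 3. If $q\ne0$, the map $(d',d)\mapsto(\tilde q,d)$ is a local diffeomorphism. Whether or not $q=0$, it follows that $\mathsf D(qe^{2d'},d)\ne0$ for almost every admissible $(d',d)$. Choose such a pair, with all $D_l\neq0$, small enough for Lemma \ref{lem:Q}.
\end{proof}

We fix this choice of $\Phi^*$, and a closed disk $\mathcal B$ whose interior contains $E_0\cup\mathcal C$.

\section{Construction of smooth rings}\label{s:construction}

We now insert a perturbation of $\Phi^*$ at $x_0$, on a small scale $\rho$, and couple it to the problem at the free boundary. Throughout this section
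\[
\eta=\rho^{N+5/2}.
\]

\subsection{Expansions at the center}

For an even function $w$ supported in $\mathcal B$, put $w_\rho(x_0+\rho y)=w(y)$. By the Cauchy--Kovalevskaya theorem there are even solutions $H_l$ of $LH_l=0$ near $x_0$ with $H_l(r,0)=(r-r_0)^l$. Define the moments $\mu_l=\int H_lw_\rho\,r\,dx$. Given also an even function $f$ supported in $\K$, set
\begin{equation}\label{defs}
\tilde\Psi=\Psi+\G(f+w_\rho),\qquad
\Phi(y)=\frac{\tilde\Psi(x_0+\rho y)-\tilde\Psi(x_0)}{r_0^2\rho^2}+\Np w(0),\qquad
\mathcal I=\int w_\rho\,\pd_r\tilde\Psi\,dx .
\end{equation}

\begin{lem}[Small-scale expansions]\label{lem:exp}
Let $M<\infty$. As $\rho\to0$, the following hold uniformly for $\|w\|_{L^\infty}\le M$ and $\|f\|_{L^1}\le M\eta$.
\begin{enumerate}
\item $\Phi-\Phi_0-\Np w\to0$ in $C^1(\mathcal B)$.
\item $r_0^{-1}\rho^{-l-2}\mu_l-\int w\Re y^l\to0$ for $l\le N$, and $\|\G w_\rho-\sum_{l\le N}\mu_le_l\|_X=O(\rho^{N+3})$.
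\item There are constants $\alpha_1\ne0$, $\alpha_2$ and $\kappa_\rho=O(|\log\rho|)$, independent of $w$ and $f$, such that
\[
\mathcal I=\alpha_1\mu_1+\alpha_2\mu_2+\kappa_\rho\mu_0^2+r_0\rho^4\big(\Q(w)+o(1)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Near $x_0$ we have $|\nabla\G f|\le C\eta$. The first item follows from this, \eqref{green}, and Taylor's theorem for $\Psi$.

The lowest Taylor term at $x_0$ of an even solution of $L\chi=0$ is a multiple of some $\Re(r-r_0+iz)^n$. Hence $H_l=\Re(r-r_0+iz)^l+O(|x-x_0|^{l+1})$. For the same reason, the even part of $G(x,\cdot)$ equals $\sum_{l\le N}e_l(x)H_l$ up to an error $O(|x'-x_0|^{N+1})$, uniformly for $x$ near $\K$ and together with one derivative in $x$. This proves the second item.

For the third item, $\G f$ contributes $O(\rho^2\eta)=o(\rho^4)$. The function $g=\Psi_r/r$ is even and vanishes at $x_0$. Applying $r^{-1}\pd_r$ to $r^{-2}L\Psi=-15$ gives $Lg=2\Psi_{zz}/r^2$, so $Lg(x_0)=-4b$. Therefore
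\[
g=\alpha_1H_1+\alpha_2H_2-2bz^2+O(|x-x_0|^3),\qquad\alpha_1=-2ar_0,
\]
and $\Psi$ contributes $\alpha_1\mu_1+\alpha_2\mu_2-2br_0\rho^4\int y_2^2w+O(\rho^5)$.

After symmetrization, the self-interaction of $w_\rho$ has the kernel $\frac12(r'\pd_r+r\pd_{r'})G$. With $s=|x-x'|^2/(rr')$ and $\vartheta=r/r'+r'/r$, it equals
\[
\frac{\sqrt{rr'}}{4\pi}\Big[\frac\vartheta2F(s)-sF'(s)\Big(\vartheta+\frac{2(r-r')^2}{|x-x'|^2}\Big)\Big]
=\frac{r_0}{4\pi}\Big[\log\frac{8r_0}{\rho|y-y'|}-1+\frac{(y_1-y_1')^2}{|y-y'|^2}\Big]+O\big(\rho\big|\log(\rho|y-y'|)\big|\big).
\]
Since $\mu_0=r_0\rho^2\int w+O(\rho^3)$, the claim follows with $\kappa_\rho=(\log(8r_0/\rho)-1)/(4\pi r_0)$.
\end{proof}

\subsection{The coupled system}

The concentrated vortices are modeled on the Rankine vortex $U_*=\Np\one_{B(0,1)}$, which equals $(1-|y|^2)/4$ in the unit disk and $-\frac12\log|y|$ outside it. Let $Z_0$ be the space of even functions in $C^{1/2}(\overline{B(0,2)})$. For $v\in Z_0$, let $\pi_1(v)$ be the coefficient of $\cos\theta$ in $v|_{\mathbb S^1}$, and put
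\[
\mathcal Dv=v-\Np(2v\,\Ho|_{\mathbb S^1})+\pi_1(v)y_1 .
\]
On $\mathbb S^1$, this operator multiplies $\cos l\theta$ by $1$ if $l\le1$ and by $1-1/l$ if $l\ge2$. So $\mathcal Dv=0$ forces $v|_{\mathbb S^1}=0$, and then $v=0$. Being a compact perturbation of the identity, $\mathcal D$ is invertible.

The \emph{inner unknown} is $\mathbf y=(\varphi,v,\xi,\gamma,\lambda)\in Z\times Z_0^J\times\R^J\times\R^J\times\R$. It ranges over a small closed ball about
\[
\bar{\mathbf y}=(\bar\varphi,0,\bar\xi,\bar\gamma,\bar\lambda),\qquad\bar\lambda=-4\pi\Q(w^*)/|\bar\gamma|^2>0 .
\]
On this ball the $\gamma_j$ and $\lambda$ stay away from zero, and $\xi_j$ stays in the $j$th annulus, away from $\mathcal C$. For small $\ep>0$ put $\delta=e^{-\lambda/\ep^2}$ and $g_j=\Theta_{\ep^2}(U_*+\ep v_j)$, extended by zero outside $B(0,2)$. Define
\begin{equation}\label{w}
w=w^*+\sum_{j=0}^J(\omega_{j+1}-\omega_j)\one_{\mathcal C_j}\Big[\Theta_{\ep^2}\big((-1)^j(\Phi^*+\ep\varphi-\Phi_j^*)\big)-\one_{E_j}\Big]
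+\sum_{j=1}^J\frac{\ep\gamma_j}{\pi\delta^2}\,g_j\Big(\frac{\cdot-\xi_j}\delta\Big).
\end{equation}
For fixed $\ep$, this function is bounded uniformly in $\mathbf y$, and it depends continuously on $\mathbf y$ in every $L^p$ with $p<\infty$.

The \emph{outer unknown} is $(\phi,c)\in X_0\times\R^{N+1}$, in the closed ball of radius $\eta$. We use \eqref{defs} with this $w$ and with $f=f_\eta[\phi]$. The outer equation is the vanishing of
\[
\F^{\mathrm{out}}=\phi-\G(f+w_\rho)+\sum_{l=0}^N(\mu_l-c_l)e_l\in X .
\]
The inner equations are the vanishing of $\F=(\F^1,\dots,\F^5)$, where
\begin{align*}
\F^1&=\varphi+\ep^{-1}(\Phi^*-\Phi)\in Z,\\
\F^2_j&=v_j+\pi_1(v_j)y_1+\ep^{-1}\Big(U_*-\Np g_j(0)-\frac{\pi}{\ep\gamma_j}\big[\Phi(\xi_j+\delta y)-\Phi(\xi_j)\big]\Big)\in Z_0,\\
\F^3_j&=\frac1\pi\int g_j(y)\,(\pd_1\Phi)(\xi_j+\delta y)\,dy,\\
\F^4_l&=\frac{\mu_l-c_l}{\ep r_0\rho^{l+2}}\qquad(l\in\mathcal L),\\
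\F^5&=\frac{1}{r_0\rho^4}\Big(\mathcal I-\alpha_1(\mu_1-c_1)-\alpha_2(\mu_2-c_2)-\kappa_\rho(\mu_0^2-c_0^2)\Big).
\end{align*}

\begin{lem}[The limiting system]\label{lem:limit}
With $\nu=\varphi\sigma+\sum_j\gamma_j\delta_{\xi_j}$, define
\[
\F_0(\mathbf y)=\Big(\varphi-\Np\nu,\ (\mathcal Dv_j)_j,\ (\pd_1\Phi^*(\xi_j))_j,\ \Big(\int\Re y^l\,d\nu\Big)_{l\in\mathcal L},\ \Q(w^*)+\frac{\lambda|\gamma|^2}{4\pi}\Big).
\]
Then $\F_0$ is $C^1$, $\F_0(\bar{\mathbf y})=0$, and $D\F_0(\bar{\mathbf y})$ is a surjective Fredholm operator. Moreover
\[
\lim_{\ep\to0}\ \limsup_{\rho\to0}\ \sup_{\mathbf y,\phi,c}\|\F-\F_0\|=0 .
\]
\end{lem}

\begin{proof}
The differential is block triangular. The second and third components determine $v$ and $\xi$, by the invertibility of $\mathcal D$ and by \eqref{stag}. The first and fourth are then solved by Proposition \ref{prop:planar}, and the fifth determines $\lambda$.

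Fix $\ep$ and let $\rho\to0$. Since $N\ge2$, we have $\eta=o(\rho^{N+2})=o(\rho^4)$. By Proposition \ref{prop:lin} and Lemma \ref{lem:exp}, we may replace $\Phi$ by $\Phi^*+\Np(w-w^*)$, the term $\F^4_l$ by $\ep^{-1}\int(w-w^*)\Re y^l$, and the term $\F^5$ by $\Q(w)$. The errors tend to zero uniformly.

Now let $\ep\to0$. By Lemma \ref{lem:layer}, $\ep^{-1}(w-w^*)$ converges weakly to $\nu$, and its potential converges to $\Np\nu$ in $C^{1/2}(\mathcal C)$. This gives the limits of $\F^1$ and $\F^4$.

Near $\xi_j$, split off the potential of the $j$th vortex:
\[
\Phi(\xi_j+\delta y)=\frac{\ep\gamma_j}\pi\,\Np g_j(y)+\mathrm{const}+\Phi^{(j)}(\xi_j+\delta y).
\]
Here $\Phi^{(j)}\to\Phi^*$ in $C^1$ near $\bar\xi_j$. Thus
\[
\F^2_j=v_j+\pi_1(v_j)y_1-\ep^{-1}\Np(g_j-\one_{B(0,1)})+O(\delta/\ep^2),
\]
which tends to $\mathcal Dv_j$ by Lemma \ref{lem:layer}. In $\F^3_j$ the self-interaction $\int g_j\,\pd_1\Np g_j$ vanishes by antisymmetry, and what remains tends to $\pd_1\Phi^*(\xi_j)$.

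Finally, the first two terms of \eqref{w} converge to $w^*$ boundedly and in $L^1$. The self-interaction of the $j$th vortex in $\Q$ is
\[
\frac{\ep^2\gamma_j^2}{4\pi}(1+o(1))\big(\log(1/\delta)+O(1)\big)\to\frac{\lambda\gamma_j^2}{4\pi}.
\]
All other terms involving the vortices are $O(\ep)$. Each of these limits is uniform in $\mathbf y$.
\end{proof}

\begin{prop}[Existence]\label{prop:exist}
For a suitable fixed $\ep>0$ and all small $\rho$, the system $\F=0$, $\F^{\mathrm{out}}=0$ has a solution. For this solution, $\tilde\Psi=\Psi+\phi$ on $\K$, and $w_\rho$ is locally a smooth function of $\tilde\Psi$.
\end{prop}

\begin{proof}
Let $R$ be a bounded right inverse of $D\F_0(\bar{\mathbf y})$. Choose the radius $s$ of the inner ball so small that $\F_0$ differs from its linearization by at most $s/(2\|R\|)$ on that ball. By Lemma \ref{lem:limit}, we can then fix $\ep$ so that $\|\F-\F_0\|\le s/(2\|R\|)$ for all small $\rho$. By Proposition \ref{prop:lin} and Lemma \ref{lem:exp},
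\[
\|\F^{\mathrm{out}}-\mathcal A(\phi,c)\|_X=o(\eta)+O(\rho^{N+3})=o(\eta).
\]
All the maps are continuous. They differ from $D\F_0(\bar{\mathbf y})(\mathbf y-\bar{\mathbf y})$ and $\mathcal A(\phi,c)$ by compact maps, because $T$ is compact and potentials of bounded functions are bounded in $C^1$. Proposition \ref{prop:onto} and Lemma \ref{lem:schauder} yield a solution.

The equation $\F^1=0$ says that $\Phi^*+\ep\varphi=\Phi$ on $\mathcal C$. The equation $\F^2_j=0$ says that
\[
U_*+\ep v_j=\frac\pi{\ep\gamma_j}\Phi(\xi_j+\delta y)+\mathrm{const}-\ep\pi_1(v_j)y_1 .
\]
Differentiate this in $y_1$ and integrate against $g_j$. The left side gives zero, since $g_j$ is a compactly supported function of $U_*+\ep v_j$. The term containing $\Phi$ gives zero, since $\F_j^3=0$. Hence $\pi_1(v_j)=0$. By \eqref{w}, $w$ is now locally a smooth function of $\Phi$, and so $w_\rho$ is locally a smooth function of $\tilde\Psi$.

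In particular $\pd_rw_\rho\,\pd_z\tilde\Psi-\pd_zw_\rho\,\pd_r\tilde\Psi=0$. Multiplying by $z$ and integrating by parts gives $\mathcal I=0$. The equations $\F^4=0$ give $\mu_l=c_l$ for $l\in\mathcal L$. The equation $\F^5=0$ then reduces to $\alpha_1(\mu_1-c_1)=0$. So $\mu_l=c_l$ for all $l\le N$, and $\F^{\mathrm{out}}=0$ becomes $\tilde\Psi=\Psi+\phi$ on $\K$.
\end{proof}

\subsection{Proofs of main results}\label{ss:proofs}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take the solutions of Proposition \ref{prop:exist} along a sequence $\rho\to0$, and put
\[
\tilde\psi=\tilde\Psi+r^2+k=\G\tilde f,\qquad\tilde f=15\one_A+f_\eta[\phi]+w_\rho .
\]
Since $\ep$ is fixed, $\tilde f$ is uniformly bounded. It is supported in $\{\Psi\ge-k/2\}$ and tends to $15\one_A$ in $L^1$. The standard Biot--Savart estimates give the second item. They also give $\tilde\Psi-\Psi\to0$ uniformly in $\Pi$, and in $C^{1,1/2}$ on compact sets.

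For small $\rho$ we therefore have $\tilde\Psi<0$ where $\Psi\le-k/2$, and $\tilde\Psi>\eta^2$ on $B(x_0,R_0)$. Together with $\tilde\Psi=\Psi+\phi$ on $\K$, this shows that
\begin{equation}\label{final}
\tilde f=15\Theta_{\eta^2}(\tilde\Psi)+w_\rho\quad\text{in }\Pi .
\end{equation}
This is the third item, with $\ep_n=\eta^2$ and $\rho_n$ a fixed multiple of $\rho$. By \eqref{final}, $\tilde f$ is locally a smooth function of $\tilde\Psi$. Elliptic regularity makes $\tilde\psi$ smooth, and the discussion after \eqref{hicks} gives the first item.

Suppose that $A$ is connected. By Lemma \ref{lem:cross} and monotonicity in $z$, the set $\Sigma$ is a Jordan curve on which $\nabla\Psi\ne0$. So the sets $\{\tilde\Psi>\eta^2t\}$, $0\le t\le1$, are smooth topological disks whose boundaries are uniformly of class $C^{1,1/2}$.

The function $\tilde f$ vanishes on no open subset of $\{\tilde\Psi>0\}$. Indeed, near $x_0$ its plateau values $\omega_j$ and $\omega_j+\ep\gamma_j/(\pi\delta^2)$ are nonzero for small $\ep$. In the transition layers it is a strictly monotone function of $\Phi$, and $\nabla\Phi\neq0$ there, since $\Phi$ is $C^1$-close to $\Phi^*$ on $\mathcal C$ and $U_*+\ep v_j$ is $C^1$-close to $U_*$. This proves the assertion about the support.

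The first term of \eqref{final} is an average of the functions $15\one_{\{\tilde\Psi>\eta^2t\}}$. A smooth even Calder\'on--Zygmund operator maps a H\"older function on a $C^{1,1/2}$ domain, extended by zero, to a bounded function, with a bound depending only on these data \cite{MOV}. That term therefore generates a uniformly Lipschitz velocity. For the second term, $|\nabla w_\rho|\le C/\rho$ and $|\nabla\G w_\rho|\le C\rho$ near $x_0$. Schauder estimates on disks of radius $\rho$ give $|D^2\G w_\rho|\le C$ near $x_0$, and the bound elsewhere is immediate from the Biot--Savart law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Choose $S_1,S_2\ge0$ smooth, with disjoint compact supports in the interior of $I$, normalized by
\[
60\pi\int_{\mathcal R}S_1(\Psi)\,r\,dx=1,\qquad4\int S_2(t)\,\Ho(\mathcal R\cap\{\Psi=t\})\,dt=1 .
\]
Let $|h|\le\eta$ and $m\ge1$, and put $K=e^{m/\eta}$. We add two unknowns, with $|\varsigma_1-h/\eta|\le\frac12$ and $|\varsigma_2-1|\le\frac12$, and set
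\[
S(t)=\eta\varsigma_1S_1(t)+m\varsigma_2K^{-1}S_2(t)\sin Kt,\qquad f^{\mathrm{sw}}=r^{-2}(SS')(\Psi+\phi)\one_{\mathcal R}.
\]
Uniformly in $h$ and $m$, we have
\[
m/K=o(\eta),\qquad|f^{\mathrm{sw}}|\le C(\eta^2+m^2/K)\le C\eta^2,\qquad\|S\|_{\LL}\le C(\eta+m/\log K)\le C\eta .
\]
Replacing $f$ by $f_\eta[\phi]+f^{\mathrm{sw}}$ therefore affects none of the estimates in Lemma \ref{lem:limit} and Proposition \ref{prop:exist}. Define
\[
\mathsf H=4\pi\int_{\mathcal R}S(\Psi+\phi)(15+f^{\mathrm{sw}})\,r\,dx,\qquad
\mathsf M=2\pi\int_{\mathcal R}|S'(\tilde\Psi)||\nabla\tilde\Psi|\,dx .
\]
Then $\mathsf H/\eta=\varsigma_1+o(1)$. Also $\mathsf M/m=\varsigma_2+o(1)$, by the coarea formula, the $C^1$ convergence of $\tilde\Psi$, and the fact that $|\cos|$ has mean $2/\pi$. So we may adjoin the equations $(\mathsf H-h)/\eta=0$ and $\mathsf M/m-1=0$ when applying Lemma \ref{lem:schauder}. This gives a solution for all $\eta\le\eta_\star$, where $\eta_\star$ is independent of $h$ and $m$.

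The resulting $\tilde\psi$ solves \eqref{hicks} with $f$ given by \eqref{final} and with swirl $r^{-1}S(\tilde\Psi)\one_{\mathcal R}$. The helicity of an axisymmetric field is $2\int_{\R^3}u_\theta(\nabla\times u)_\theta$, which here equals $\mathsf H=h$. The total meridional vorticity is $\mathsf M=m$. The swirl is nonzero, is supported in $\mathcal R$, and is $O(\eta)$ in $\LL$. The meridional velocity and the vorticity support are treated as in the proof of Theorem \ref{thm1}. It remains to take $\eta_n=\max(|h_n|,2^{-n}\eta_\star)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We work with $v=\psi/r^2$, in the Banach space of continuous functions on $\R^4\times\R$ that vanish at infinity and depend only on $(r,|z|)$. By \cite[Theorem 1.1]{QZ}, the idealized rings of flux at most $k$ have uniformly bounded $v$ and uniformly bounded cores. For suitable $M$ and $R$ they thus all lie in the bounded open set
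\[
\mathcal U=\Big\{\tfrac12<\|v\|_\infty<M,\ \sup_{|x|\ge R}|v|<\tfrac12\Big\}.
\]
On $\overline{\mathcal U}$ consider the compact maps
\[
\mathcal T(v)=15(-\Delta_{\R^5})^{-1}\Theta_\ep\big((\tau r^2+1-\tau)(v-1)-\kappa\big),
\]
where $(\tau,\kappa)$ runs along the two segments from $(0,0)$ through $(1,0)$ to $(1,k)$. A fixed point is smooth and positive, with $\|v\|_\infty>1$. The nonlinearity does not depend on $z$, so the moving plane theorem \cite[Theorem $4'$]{GNN} gives $\pd_zv<0$ for $z>0$, as in \cite[Corollary 4.3]{RS}.

Consider any sequence of fixed points with $\ep\to0$. A subsequence converges uniformly with first derivatives, and its parameters converge as well. The limit is the Newtonian potential of a nonzero, compactly supported density that is nonincreasing in $|z|$. It is therefore strictly decreasing in $|z|$, and its free boundary is a null set. So the densities converge almost everywhere, and the limit is an idealized ring of flux at most $k$, which lies in $\mathcal U$. For small $\ep$, the degree $\deg(I-\mathcal T,\mathcal U,0)$ is consequently defined and constant along the path.

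At $(0,0)$ all fixed points converge to Hill's vortex, by its uniqueness \cite{AF86}. By \cite[Corollary 3.4, Theorem 3.6 and Lemma 4.1]{RS}, for small $\ep$ there is exactly one fixed point in a fixed $C^1$ neighborhood of Hill's vortex, and the linearization at it is invertible. The degree is thus $\pm1$, and there is a fixed point at $(1,k)$ for every small $\ep$. Along a sequence $\ep_n\to0$ these fixed points converge to an idealized ring of flux $k$, and their relative vorticities converge boundedly and in $L^1$. The remaining assertions follow as in the proof of Theorem \ref{thm1}, with $w=0$.
\end{proof}

\end{document}
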